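# Homotopies of Hypersurfaces with Principal Curvatures in a Prescribed Interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a closed oriented $n$-manifold $X$ and an open interval $J$, let $\mathscr I_J$ be the space of immersions of $X$ into hyperbolic space $\mathbf H^{n+1}$ whose principal curvatures lie in $J$. If $n\geq 2$, $X$ is connected and $J$ does not contain $[-1,1]$, this space is empty unless $X$ is a sphere, and P. Zühlke determined its weak homotopy type. We settle the remaining case: if $J\supset[-1,1]$, then the inclusion of $\mathscr I_J$ into the space of all immersions is a weak homotopy equivalence. The same is true for embeddings. For these intervals we also show that, in any complete oriented hyperbolic manifold, every compact family of immersed hypersurfaces can be deformed into one with principal curvatures in $J$. In $\mathbf S^{n+1}$ the latter holds for $J=(\cot\rho_1,\cot\rho_2)$ whenever $\rho_1-\rho_2$ exceeds a constant smaller than $\pi$ which depends only on $n$.

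## Introduction

### History of the problem

By the work of Smale and Hirsch [12, 7], the classification of immersions of positive codimension reduces to homotopy theory. This reduction may break down once the curvature is constrained. Little [8] found that closed curves of positive geodesic curvature on $\mathbf S^2$ fall into three homotopy classes, whereas closed immersed curves fall into two. Saldanha [9] later determined the homotopy type of Little's space.

In his thesis [14], Zühlke considered an arbitrary interval $(\kappa_1,\kappa_2)$ of geodesic curvatures on $\mathbf S^2$. Writing $\kappa_i=\cot\rho_i$, he proved that there are $\lfloor\pi/(\rho_1-\rho_2)\rfloor+1$ classes of closed curves. He also raised the question that concerns us here: *is the inclusion of the constrained space into the space of all immersions a homotopy equivalence?* He showed that it is not when $\rho_1-\rho_2\le 2\pi/3$. Further results on curves, in spherical, flat and hyperbolic surfaces, were obtained in [13, 10, 11].

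For hypersurfaces of dimension $n\geq2$, the corresponding constraint is that all principal curvatures lie in an interval $J$. The classical results on it are rigidity theorems; see, for instance, Currier [1] and Epstein [3]. Zühlke extended them from single hypersurfaces to spaces of hypersurfaces. In [16] he treated $\mathbf S^{n+1}$ when $\rho_1-\rho_2<\pi/2$. In [15] he treated $\mathbf H^{n+1}$ when $J$ does not contain $[-1,1]$ in its interior. In that case a closed connected hypersurface must be a sphere, and the space of all of them is either empty or weakly homotopy equivalent to $\operatorname{Diff}_+(\mathbf S^n)$.

The intervals containing $[-1,1]$ are left over. In $\mathbf R^{n+1}$ the analogous case, $0\in J$, is disposed of by enlarging the hypersurface. Hyperbolic space has no similarities, and the constraint forbids the fine corrugations on which convex integration usually relies. To our knowledge, the homotopy type in this case was not known.

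### Overview of this work

We show that hyperbolic space passes from complete rigidity to complete flexibility with nothing in between. If $J\supset[-1,1]$, then for every closed oriented $X$ the inclusions
$$\mathscr I_J(X,\mathbf H^{n+1})\hookrightarrow\mathscr I(X,\mathbf H^{n+1}),\qquad \mathscr E_J(X,\mathbf H^{n+1})\hookrightarrow\mathscr E(X,\mathbf H^{n+1})$$
are weak homotopy equivalences. Here $\mathscr I$ stands for immersions and $\mathscr E$ for embeddings. Together with [15], this determines the weak homotopy type of $\mathscr I_J(X,\mathbf H^{n+1})$ for every open interval, every $n\geq2$ and every connected $X$. In fact, the hypersurfaces can be required to be as nearly umbilic as we please.

We then allow the ambient manifold to be any complete oriented space form, and prove that every compact family of immersions can be deformed so as to satisfy the constraint. For hyperbolic manifolds this holds under the same sharp condition $J\supset[-1,1]$. For the sphere we need $\rho_1-\rho_2$ to be close to $\pi$, by an amount which depends on $n$ but not on $X$ or on the family. In the spherical case we determine neither the best constant nor the homotopy type.

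Some of the ideas have earlier sources. Regarding a hypersurface as folded over a hyperplane goes back to work of Poénaru and Eliashberg on folds. Prescribing one derivative of a function and recovering the function by integration is the basic step of Gromov's convex integration [5, 2]. Gromov [6] has also used tori to construct immersions into balls with curvature bounded in terms of the dimension alone. The argument of §4 is in that spirit, and we make no claim of priority for uniform bounds on a single immersion into a ball or a sphere. Our main contribution is the deformation of §3, which attains the sharp constant, preserves embeddedness, and never destroys a bound that already holds.

### Brief outline of the sections

The spaces are defined in §1, where we also explain the role of the interval $[-1,1]$. The main theorems are stated in §2.

The principal tool, called flattening, is developed in §3. We translate a hypersurface downward in the half-space model, which can only improve its curvature. The part that would cross the ideal boundary is squeezed into a thin layer above it, after a small perturbation which makes that part nearly umbilic.

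In §4 we wind a given manifold rapidly around a fixed model, in order to carry the result to other ambient manifolds. The proofs are assembled in §5.

## 1. Spaces of Hypersurfaces of Bounded Curvature

### Basic definitions and notation

Manifolds and maps are smooth. Throughout, $X$ is a closed oriented manifold of dimension $n\geq1$ and $Y$ is an oriented Riemannian manifold of dimension $n+1$. The orientations determine a unit normal $\mathbf n$ along any immersion $f\colon X\to Y$. The *shape operator* $S$ is defined by $df\circ S=-\nabla\mathbf n$. Its eigenvalues are the principal curvatures; for $n=1$ we recover the geodesic curvature. We write $\|\cdot\|$ for the operator norm.

**(1.1) Definition.** A *curvature condition* is an open convex set $\Omega$ of symmetric $n\times n$ matrices which is invariant under orthogonal conjugation.

Let $\mathscr I(X,Y)$ and $\mathscr E(X,Y)$ be the spaces of immersions and of embeddings, with the $C^\infty$ topology. We denote by $\mathscr I_\Omega(X,Y)$ and $\mathscr E_\Omega(X,Y)$ the open subspaces on which $S\in\Omega$ at every point. If $\Omega$ consists of the matrices with all eigenvalues in an open interval $J$, we use the subscript $J$ instead.

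We quote two results. A *formal immersion* is a map $X\to Y$ covered by a fiberwise injective bundle map $TX\to TY$.

**(1.2) Theorem** (Smale, Hirsch [12, 7]; see also [2]). *The map $f\mapsto(f,df)$ is a weak homotopy equivalence from $\mathscr I(X,Y)$ to the space of formal immersions.*

Next, let $\mathscr R$ be an open set of 1-jets of sections of a vector bundle over a manifold $W$. A *principal subspace* is the affine space of all 1-jets at a point $w$ which have a given value and a given derivative along a hyperplane of $T_wW$. The set $\mathscr R$ is *ample* if each path component of its intersection with any principal subspace has that whole subspace as its convex hull.

**(1.3) Theorem** (Gromov [5]; [2], thm. 18.4.1). *If $\mathscr R$ is open and ample, then every section of $\mathscr R\to W$ is homotopic, through such sections, to the 1-jet of a section of the vector bundle.*

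### The role of the bounds on the curvature

The following lemma is classical (cf. [3, 15]).

**(1.4) Lemma.** *Let $n\geq2$ and let $X$ be connected. If the open interval $J$ does not contain $[-1,1]$ and $\mathscr I_J(X,\mathbf H^{n+1})\neq\emptyset$, then $X$ is diffeomorphic to $\mathbf S^n$.*

*Proof.* Choose a sign so that $\pm1\notin J$, and work in the hyperboloid model. For $f\in\mathscr I_J$, the vector $f\pm\mathbf n$ is null and has derivative $df\circ(\mathrm{Id}\mp S)$. This derivative is injective, and its image is spacelike, so it does not contain $f\pm\mathbf n$. Hence the projectivization of $f\pm\mathbf n$ is a local diffeomorphism $X\to\mathbf S^n$. Since $X$ is compact, it is a covering map, and therefore a diffeomorphism. ∎

When $Y$ has constant curvature $1$, we write the principal curvatures as $\cot\rho$ and call the numbers $\rho\in(0,\pi)$ the *radii of curvature*. The next lemma is the translation construction of [14].

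**(1.5) Lemma.** *Let $Y$ be complete of curvature $1$ and let $f\in\mathscr I(X,Y)$. Suppose that $\rho-\theta\in(0,\pi)$ for every radius of curvature $\rho$ of $f$. Then $f_\theta=\exp_f(\theta\mathbf n)$ is an immersion, and its radii of curvature are the numbers $\rho-\theta$.*

*Proof.* The assertion is local in $X$, so we may take $Y=\mathbf S^{n+1}$. Then $f_\theta=\cos\theta\,f+\sin\theta\,\mathbf n$. Put $\mathbf n_\theta=-\sin\theta\,f+\cos\theta\,\mathbf n$. For a principal direction $v$ of radius $\rho$,
$$df_\theta(v)=\frac{\sin(\rho-\theta)}{\sin\rho}\,df(v),\qquad d\mathbf n_\theta(v)=-\frac{\cos(\rho-\theta)}{\sin\rho}\,df(v).$$
Thus $f_\theta$ is an immersion with normal $\mathbf n_\theta$ and with the stated radii. ∎

### The half-space model

From now on $\mathbf H^{n+1}=\mathbf R^n\times(0,\infty)$, with coordinates $(x,h)$ and metric $h^{-2}(|dx|^2+dh^2)$. Let $S^e$ be the Euclidean shape operator of a hypersurface and $\nu_0\in[-1,1]$ the vertical component of its Euclidean unit normal. The formula for a conformal change of metric gives
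$$S=hS^e+\nu_0\,\mathrm{Id}.\tag{1}$$

**(1.6) Lemma.** *Let $\Omega$ be a curvature condition containing $\pm\mathrm{Id}$. Suppose that a hypersurface satisfies $S\in\Omega$ at a point of height $h$, and let $0\le c<h$. Then its image under the Euclidean translation by $(0,-c)$ satisfies $S\in\Omega$ at the corresponding point.*

*Proof.* The translation changes neither $S^e$ nor $\nu_0$. By (1), the new shape operator is
$$\Big(1-\frac ch\Big)S+\frac ch\,\nu_0\,\mathrm{Id},$$
which is a convex combination of elements of $\Omega$. ∎

## 2. The Homotopy Type of $\mathscr I_\Omega$ and $\mathscr E_\Omega$

Our main result is the following.

**(2.1) Theorem.** *Let $\Omega$ be a curvature condition containing $\mathrm{Id}$ and $-\mathrm{Id}$. Then, for every closed oriented $n$-manifold $X$, the inclusions*
$$\mathscr I_\Omega(X,\mathbf H^{n+1})\hookrightarrow\mathscr I(X,\mathbf H^{n+1})\quad\text{and}\quad\mathscr E_\Omega(X,\mathbf H^{n+1})\hookrightarrow\mathscr E(X,\mathbf H^{n+1})$$
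*are weak homotopy equivalences.*

**(2.2) Corollary.** *Let $n\geq2$ and let $J$ be an open interval. The following are equivalent:*

1. *$J\supset[-1,1]$.*
2. *$\mathscr I_J(X,\mathbf H^{n+1})\hookrightarrow\mathscr I(X,\mathbf H^{n+1})$ is a weak homotopy equivalence for every $X$.*
3. *$\mathscr I_J(X,\mathbf H^{n+1})\neq\emptyset$ for some connected $X$ not diffeomorphic to $\mathbf S^n$.*

*When they hold, $\mathscr I_J(X,\mathbf H^{n+1})$ is weakly homotopy equivalent to the space of maps $X\to\mathbf{SO}_{n+1}$ if $TX\oplus\mathbf R$ is trivial, and is empty otherwise.*

**(2.3) Theorem.** *For each $n$ there is a constant $\rho(n)<\pi$ with the following property. Let $Y$ be a complete oriented $(n+1)$-manifold of constant curvature $K$, and let $\Omega$ be a curvature condition. Suppose that one of the following holds:*

- (a) *$K=-1$ and $\pm\mathrm{Id}\in\Omega$;*
- (b) *$K=0$ and $0\in\Omega$;*
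- (c) *$K=1$ and $\Omega$ is given by an interval $(\cot\rho_1,\cot\rho_2)$ with $\rho_1-\rho_2>\rho(n)$.*

*Then, for every closed oriented $n$-manifold $X$, any continuous map from a finite complex to $\mathscr I(X,Y)$ is homotopic to a map into $\mathscr I_\Omega(X,Y)$.*

*Examples.* Let $\varepsilon>0$ be arbitrary and let $J=(-1-\varepsilon,1+\varepsilon)$.

(a) A large round sphere in $\mathbf H^3$ can be turned inside out through immersions whose principal curvatures stay in $J$. This follows from (2.1) and Smale's eversion.

(b) Every closed surface embedded in $\mathbf H^3$, however knotted, is isotopic to one with principal curvatures in $J$. Two isotopic surfaces which satisfy this bound are isotopic through surfaces which satisfy it.

(c) Every closed stably parallelizable $n$-manifold immerses in $\mathbf H^{n+1}$ with principal curvatures in $J$. This includes all tori and all exotic spheres. Thus (1.4) does not survive any relaxation of its hypothesis.

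(d) We may take $\Omega$ to be the $\varepsilon$-neighborhood of the segment from $-\mathrm{Id}$ to $\mathrm{Id}$. Hence in (a)–(c) we can also require that any two principal curvatures at a point differ by less than $2\varepsilon$.

(e) Let $Y$ be a complete oriented hyperbolic 3-manifold and $X$ a closed oriented surface. Both $TY$ and $TX\oplus\mathbf R$ are trivial. By (1.2) and (2.3), *every* map $X\to Y$ is homotopic to an immersion with principal curvatures in $J$.

*Remark.* For intervals and $n\geq2$, the hypothesis in (2.3)(a) is sharp in every $Y$. An immersion homotopic to a small embedded $\mathbf S^1\times\mathbf S^{n-1}$ lifts to $\mathbf H^{n+1}$, where (1.4) applies.

## 3. Flattening

We shall deform two kinds of families: families of immersions of $X$, and families formed by the leaves of linear foliations of a torus. The next definition covers both.

**(3.1) Definition.** A *domain* consists of:

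- a compact manifold $W$ with an oriented $n$-dimensional foliation, such that $\partial W$ is a union of leaves;
- a smooth map $w\mapsto E_w$, constant on each leaf, from $W$ to the Grassmannian of oriented $n$-planes in some $\mathbf R^N$.

A *leafwise immersion* is a smooth map $f=(x,t)\colon W\to\mathbf R^N\times\mathbf R$, with $x(w)\in E_w$, whose restriction to every leaf is an immersion.

A leaf on which $E_w=E$ is thereby immersed as a hypersurface of $E\times\mathbf R$. If $t>0$, we may also regard it as a hypersurface of the hyperbolic space $E\times(0,\infty)$. The $C^1$ distance between two such maps will involve only derivatives along the leaves.

**(3.2) Proposition.** *Any leafwise immersion can be $C^\infty$-approximated by a leafwise immersion $\bar f=(\bar x,\bar t)$ with the following property. Given $\varepsilon\in(0,1)$, there exist $\delta\in(0,\varepsilon)$, a diffeomorphism $\phi\colon\mathbf R\to(0,\infty)$ with $\phi(t)=t$ for $t\geq\delta$, and leafwise immersions $f^c=(x^c,t^c)$ depending smoothly on $c\in\mathbf R$, such that:*

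- (i) *The $C^1$ distance from $f^c$ to $\bar f$ is less than $\varepsilon$.*
- (ii) *$f^c(w)=\bar f(w)$ whenever $t^c(w)-c\geq\delta$ or $\bar t(w)-c\geq\delta$.*
- (iii) *At every point where $t^c-c\le\delta$, the hyperbolic shape operator of*
$$F^c=\big(x^c,\ \phi(t^c-c)\big)$$
*satisfies $\|S-s\,\mathrm{Id}\|<\varepsilon$ for some $s\in[-1,1]$.*

The idea is as follows. The map $\phi$ squeezes everything below the level $c$ into a thin layer. There the hypersurface becomes nearly horizontal, and hence nearly horospherical, except near the points where its tangent space is vertical. At such points the squeezing would create sharp folds. The perturbation $f^c$ replaces a narrow band around them by an almost vertical wall. After squeezing, the wall is very tall in the hyperbolic metric, so that the normal has room to turn slowly.

### Auxiliary functions

The first lemma governs the shape of the wall, and the second one the rate of squeezing.

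**(3.3) Lemma.** *There exist smooth functions $m,\omega\colon\mathbf R\times(0,1]\to(0,1]$ of variables $(s,\mu)$ such that:*

- (a) *$m\,\omega=\mu^3$.*
- (b) *$\omega=1$ if $|s|\geq1$ or $\mu=1$, and $m=1$ if $|s|\le\frac14$.*
- (c) *The derivatives $m_s$, $m_\mu$, $\omega_s$ and $\omega_{ss}$ are bounded.*

*Proof.* Choose smooth functions $\alpha,\chi\colon\mathbf R\to[0,1]$ such that $\alpha=1$ for $|s|\le\frac14$, $\alpha=0$ for $|s|\geq\frac12$, $\chi=0$ for $|s|\le\frac12$ and $\chi=1$ for $|s|\geq1$. Put
$$P=\mu+(1-\mu)\alpha(s),\qquad Q=\mu+(1-\mu)\chi(s),\qquad m=\frac{\mu^2P}{Q^2},\qquad\omega=\frac{\mu Q^2}{P}.$$
Since $\mu\le P,Q\le1$, both $m$ and $\omega$ take values in $(0,1]$. Parts (a) and (b) follow by substitution.

The derivatives of $P$ and $Q$ are bounded. For $|s|\le\frac12$ we have $m=P$ and $\omega=\mu^3/P$. For $|s|\geq\frac12$ we have $m=\mu^3/Q^2$ and $\omega=Q^2$. In either case, each derivative listed in (c) is a sum of terms which are bounded because $\mu/P\le1$ and $\mu/Q\le1$. ∎

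**(3.4) Lemma.** *For each $\delta\in(0,1)$ there exists a smooth function $\mu\colon(0,\infty)\to(0,1]$, equal to $1$ on $[\delta,\infty)$, such that*
$$\int_0^\delta\frac{dh}{\mu(h)^3}=\infty,\qquad\text{and}\qquad\frac{h}{\mu(h)^3}\le\delta,\quad h\,|\mu'(h)|\le\delta\quad\text{for }0<h\le\delta.$$

*Proof.* Choose a smooth $M\colon\mathbf R\to(0,1]$ with $0\le M'\le\delta$, such that $M(s)=e^{s/3}$ near $-\infty$ and $M(s)=1$ for $s\geq s_0$. Then $e^s/M(s)^3$ is bounded on $(-\infty,s_0]$, say by $L$. Take $h_0>0$ with $h_0L\le\delta$ and $h_0e^{s_0}\le\delta$, and set $\mu(h)=M(\log(h/h_0))$.

Clearly $h|\mu'|\le\delta$. For $h\le h_0e^{s_0}$ we have $h/\mu^3\le h_0L\le\delta$, and for larger $h$ we have $h/\mu^3=h$. Finally, $\mu^3=h/h_0$ near $0$, so the integral diverges. ∎

Given $\delta$, we fix such a function $\mu$ and define $\phi$ to be the inverse of
$$h\longmapsto\delta+\int_\delta^h\frac{dy}{\mu(y)^3}.\tag{2}$$
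It is an increasing diffeomorphism $\mathbf R\to(0,\infty)$, and $\phi(t)=t$ for $t\geq\delta$.

### The construction

*Proof of (3.2).* We divide the argument into four steps.

**Step 1. A defining function.** Let $f$ be the given leafwise immersion and $\nu$ its Euclidean unit normal. Put $U=W\times(-2r_0,2r_0)$, foliated by the products of the leaves of $W$ with the interval. For small $r_0$, the map
$$(w,r)\mapsto f(w)+r\,\nu(w)$$
restricts on each leaf of $U$ to a local diffeomorphism into the corresponding $E\times\mathbf R$. We use it to pull back the Euclidean metric, the function $t$ and the vertical vector field $\partial_t$. The orbits of $\partial_t$ will be called *vertical lines*.

Near any point, $U$ has coordinates $(y,x,t)$, where $y$ is constant on the local leaves and $x\in\mathbf R^n$ gives orthonormal coordinates on $E$. Subscripts $x$ and $t$ denote derivatives in such coordinates. The norms of the derivatives that occur below do not depend on the choice of coordinates. Set $U_0=W\times[-r_0,r_0]$.

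The vanishing of $\partial_t^jG_0$ for all $1\le j\le\dim U+1$ is a condition of codimension $\dim U+1$ on the jet of a function $G_0\colon U\to\mathbf R$. By the jet transversality theorem [4], we can choose $G_0$ arbitrarily $C^\infty$-close to the function $r$ so that this condition holds nowhere. Then the zeros of
$$g=\partial_tG_0$$
on each vertical line are isolated.

We take $G_0$ so close to $r$ that $\partial_rG_0>\frac34$ on $U_0$, and that $G_0$ has the sign of $r$ where $r=\pm r_0$. Its zero set in $U_0$ is then the graph of a function $\bar r$ on $W$. Define $\bar f=f+\bar r\nu$. This is a leafwise immersion, as close to $f$ as desired.

**Step 2. Boxes.** A *box* is a compact set of the form $D\times[t_1,t_2]$ in coordinates as above, where $D$ is a neighborhood in the $(y,x)$-space. Its *bottom* is $D\times\{t_1\}$.

Let $Z=\{g=0\}\cap U_0$. Each point of $Z$ is interior to a box on whose bottom $g$ does not vanish, because the zeros of $g$ on its vertical line are isolated. Cover $Z$ by the interiors of finitely many such boxes $B_j$. Choose functions $\lambda_j\colon U\to[0,1]$, supported in the interior of $B_j$, whose sum equals $1$ near $Z$.

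Each $B_j$ contains a thin closed layer $L_j$, adjacent to its bottom, on which $g\neq0$ and $\lambda_j=0$. Let $\psi_j(t)$ be a function on $B_j$ which vanishes near the bottom and equals $1$ outside $L_j$. Choose $\beta_0\in(0,\frac12)$ such that
$$|g|\geq2\beta_0\ \text{ on every }L_j,\qquad\sum\nolimits_j\lambda_j=1\ \text{ on }U_0\cap\{|g|\le\beta_0\}.\tag{3}$$

For $\beta>0$, let $\ell(\beta)$ be the supremum, over all vertical segments of the boxes $B_j$, of the measure of the part where $|g|\le\beta$. We claim that
$$\ell(\beta)\to0\quad\text{as }\beta\to0.\tag{4}$$
Indeed, let $\ell_0>0$. A given segment contains only finitely many zeros of $g$. So, for some $\beta>0$, its subset $\{|g|\le2\beta\}$ has measure less than $\ell_0$. On all nearby segments of the same box, the subset $\{|g|\le\beta\}$ then has measure less than $\ell_0$. The claim follows by compactness.

**Step 3. The perturbation.** Let $0<\beta\le\beta_0$, $\delta\in(0,1)$ and $c\in\mathbf R$. In what follows, $C$ denotes constants independent of $\beta$, $\delta$ and $c$, while $C_\beta$ denotes constants which may depend on $\beta$, but not on $\delta$ or $c$.

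Put $h=\phi(t-c)$. We regard $m$ and $\omega$ as functions on $U$ by evaluating them at $(g/\beta,\ \mu(h))$. Define
$$e=(\omega-1)\,g.$$
By (3.3)(b), $e$ vanishes where $|g|\geq\beta$ and where $t-c\geq\delta$. The function $\mu(h)$ does not depend on $x$, so
$$e_x=\Big(\omega-1+\frac g\beta\,\omega_s\Big)g_x.$$
It follows from (3.3)(c) that, on the boxes,
$$|e|\le\beta,\qquad|e_x|\le C,\qquad|e_{xx}|\le C_\beta,\tag{5}$$
and these functions vanish outside $\{|g|\le\beta\}$.

On $B_j=D\times[t_1,t_2]$, integrate downward from the top by setting
$$u_j(y,x,t)=\int_t^{t_2}(\lambda_je)(y,x,t')\,dt'.$$
The product $\psi_ju_j$ is supported in the interior of $B_j$, so it extends by zero to $U$. Define
$$G=G_0-\sum\nolimits_j\psi_ju_j,\qquad\zeta=-\sum\nolimits_j\psi_j'u_j.$$
Both depend smoothly on $c$, and
$$G=G_0\quad\text{where }t-c\geq\delta.\tag{6}$$

Since $\psi_j\lambda_j=\lambda_j$, (3) gives $G_t=g+e+\zeta=\omega g+\zeta$ on $U_0$. The function $\zeta$ is supported in the layers $L_j$, where $|g|>\beta$ and hence $\omega=1$. Therefore
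$$G_t=\omega\,(g+\zeta)\quad\text{on }U_0.\tag{7}$$

From (5) we obtain
$$|u_j|+|(u_j)_t|\le C\beta,\qquad|(u_j)_x|\le C\,\ell(\beta),\qquad|(u_j)_{xx}|+|(u_j)_{xt}|\le C_\beta.$$
Consequently, on $U_0$,
$$|G-G_0|+|G_t-g|+|\zeta|\le C\beta,\qquad|G_x-(G_0)_x|\le C\,\ell(\beta),\tag{8}$$
$$|G_x|+|G_{xx}|+|G_{xt}|+|\zeta_x|+|\zeta_t|\le C_\beta.\tag{9}$$

By (4) and (8), $G\to G_0$ in $C^1$ along the leaves as $\beta\to0$, *uniformly in $\delta$ and $c$*. We may therefore fix $\beta$ so small that the following hold for all $\delta$ and $c$:

- $\partial_rG>\frac12$ and $|\zeta|\le\beta_0$ on $U_0$.
- The zero set of $G$ in $U_0$ is the graph of a function $r^c$ on $W$.
- The map $f^c=f+r^c\nu$ is a leafwise immersion satisfying (i).

By the implicit function theorem, $f^c$ is smooth in $c$. By (6), the zero sets of $G$ and $G_0$ coincide where $t-c\geq\delta$. This proves (ii).

**Step 4. The curvature.** Restrict to a leaf and use $(x,h)$ as local coordinates. In these coordinates, $F^c$ parametrizes the zero set of $G$. By (2), $dt/dh=\mu^{-3}$. Thus, by (7) and (3.3)(a), the Euclidean gradient of $G$ with respect to $(x,h)$ is
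$$\big(G_x,\ \mu^{-3}\omega\,(g+\zeta)\big)=\frac1m\,V,\qquad\text{where }V=\big(m\,G_x,\ g+\zeta\big).$$
The Euclidean unit normal of $F^c$ is therefore $\pm V/|V|$.

We first show that
$$|V|\geq\beta/4.\tag{10}$$
Suppose that $|g|>\beta/4$. Then either $\zeta=0$, or $|g|\geq2\beta_0$ and so $|g+\zeta|\geq\beta_0$. In both cases (10) holds.

Suppose instead that $|g|\le\beta/4$. Then $m=1$, $\zeta=0$ and $|G_t|\le|g|\le\frac18$. Since $\partial_r$ is a unit vector, $|(G_x,G_t)|\geq\partial_rG>\frac12$. Hence $|G_x|>\frac38$, and (10) holds again.

Next we differentiate $V$. The function $m$ depends on $(x,h)$ through $g/\beta$ and $\mu(h)$, and its derivatives with respect to these two arguments are bounded by (3.3)(c). The functions $G_x$, $g$ and $\zeta$ have first derivatives in $x$ and $t$ bounded by $C_\beta$, by (9). Therefore
$$|\partial_xV|\le C_\beta,\qquad|\partial_hV|\le C_\beta\big(\mu(h)^{-3}+|\mu'(h)|\big).\tag{11}$$

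At a point where $t^c-c\le\delta$ we have $h\le\delta$. Combining (10), (11) and (3.4), we find that
$$h\,\|S^e\|\le\frac{h\,\|dV\|}{|V|}\le C_\beta\Big(h+\frac h{\mu^3}+h|\mu'|\Big)\le3C_\beta\,\delta.$$
Since $\beta$ was fixed independently of $\delta$, we can now choose $\delta\in(0,\varepsilon)$ with $3C_\beta\delta<\varepsilon$. By (1), $\|S-\nu_0\,\mathrm{Id}\|<\varepsilon$ at every such point. This proves (iii). ∎

## 4. Winding

A general ambient manifold has no ideal boundary toward which a hypersurface can be pushed. Instead, we shall wind $X$ around a compact model so rapidly that the curvature of the result is determined by the model alone.

Let $N=2n+1$, let $B$ be the Grassmannian of oriented $n$-planes in $\mathbf R^N$, and let $\mathbf T=\mathbf R^N/\mathbf Z^N$. Make
$$W=B\times\mathbf T$$
into a domain by taking as leaves the sets $\{b\}\times(z+b)$, with $E_{(b,z)}=b$.

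The derivative along the leaves of a leafwise immersion $\sigma$ of $W$ is a field of injective linear maps $d\sigma\colon b\to b\times\mathbf R$. We call $\sigma$ *standard* if $d\sigma$ is homotopic, through such fields, to the field of inclusions $v\mapsto(v,0)$.

**(4.1) Lemma.** *There exists a standard leafwise immersion of $W$.*

*Proof.* Consider the vector bundle over $W$ with fiber $b\times\mathbf R$ at $(b,z)$. Let $\mathscr R$ be the open set of 1-jets of its sections whose derivative along the leaves is injective. The field of inclusions is the derivative along the leaves of some section of $\mathscr R$. By (1.3), it suffices to check that $\mathscr R$ is ample.

Consider a principal subspace, associated with a hyperplane $H$. If $H$ contains the tangent space $b$ of the leaf, then this subspace is either contained in $\mathscr R$ or disjoint from it. Otherwise the derivative is fixed on the $(n-1)$-dimensional space $H\cap b$, and takes an arbitrary value on a complementary vector of $b$.

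In the latter case, if the fixed part is not injective, the intersection with $\mathscr R$ is empty. If it is injective, the free value must avoid a linear subspace of codimension $2$ in $b\times\mathbf R$. The complement of such a subspace is connected, and its convex hull is everything. ∎

For $K\in\{-1,0,1\}$, let $\mathfrak g_K$ be the metric of constant curvature $K$ on $b\times\mathbf R$ for which the Euclidean coordinates are normal coordinates at the origin. When $K=1$, it is defined only on the open ball of radius $\pi$.

**(4.2) Proposition.** *Suppose that there is a standard leafwise immersion $\sigma$ of $W$ whose shape operators with respect to $\mathfrak g_K$ lie in $\Omega$. If $K=1$, assume also that $|\sigma|<\pi$. Let $Y$ be complete, oriented and of constant curvature $K$, and let $A$ be a finite complex. Then any continuous map $A\to\mathscr I(X,Y)$, $a\mapsto f_a$, is homotopic to a map into $\mathscr I_\Omega(X,Y)$.*

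*Proof.* Embed $X$ in $\mathbf R^N$, and let $b(p)=T_pX\in B$. Consider the orientation-preserving isomorphisms
$$b(p)\times\mathbf R\to T_{f_a(p)}Y,\qquad(v,s)\mapsto df_a(v)+s\,\mathbf n.$$
Polar decomposition deforms them, through isomorphisms, to linear isometries $\Phi_{a,p}$. These depend smoothly on $p$, and their derivatives in $p$ depend continuously on $a$. Each map $\exp_{f_a(p)}\circ\,\Phi_{a,p}$ is an orientation-preserving local isometry from $\mathfrak g_K$ to $Y$.

For $\Lambda\geq1$, define
$$F_a(p)=\exp_{f_a(p)}\Big(\Phi_{a,p}\,\sigma\big(b(p),\Lambda p\big)\Big),$$
where $\Lambda p$ is taken modulo $\mathbf Z^N$.

We first show that $F_a\in\mathscr I_\Omega(X,Y)$ for all $a$ if $\Lambda$ is large. Fix $p$. For $v$ in the unit ball of $b(p)$, let $q(v)$ be the point of $X$ near $p$ whose orthogonal projection to $p+b(p)$ is $p+v/\Lambda$. In the $C^2$ norm with respect to $v$, and uniformly in $p$,
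$$q(v)=p+O(\Lambda^{-1}),\qquad\Lambda q(v)=\Lambda p+v+O(\Lambda^{-1}).$$
It follows that $F_a\circ q$ is within $O(\Lambda^{-1})$, in $C^2$, of the map
$$v\mapsto\exp_{f_a(p)}\Big(\Phi_{a,p}\,\sigma\big(b(p),\Lambda p+v\big)\Big).\tag{12}$$

This map is a piece of a leaf of $\sigma$, followed by a local isometry. So it is an immersion with shape operators in $\Omega$. Moreover, it depends only on $(a,p,\Lambda p)$, which ranges over the compact set $A\times X\times\mathbf T$. Since $\Omega$ is open, the assertion follows.

It remains to compare $F_a$ with $f_a$. Write $\xi=\Phi_{a,p}\,\sigma(b(p),\Lambda p)$. By (12), $\Lambda^{-1}dF_a$ differs by $O(\Lambda^{-1})$ from the injective map
$$(d\exp_{f_a(p)})_{\xi}\circ\Phi_{a,p}\circ d\sigma.$$
For large $\Lambda$, rescaling and linear interpolation join $dF_a$ to this map through injective maps. We continue with three further homotopies of formal immersions:

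1. Replace $\xi$ by $s\xi$, with $s$ going from $1$ to $0$, and move the base point along $\exp_{f_a(p)}(s\xi)$. The derivative of $\exp$ stays invertible, and we arrive at $(f_a,\Phi_{a,p}\circ d\sigma)$.
2. Deform $d\sigma$ to the inclusion, using that $\sigma$ is standard.
3. Undo the polar decomposition, arriving at $(f_a,df_a)$.

All of these are continuous in $a$. By (1.2), the families $a\mapsto F_a$ and $a\mapsto f_a$ are homotopic in $\mathscr I(X,Y)$. ∎

## 5. Proofs of the Main Theorems

If a curvature condition $\Omega$ contains $\pm\mathrm{Id}$, then it contains the compact segment joining them. Hence, for all sufficiently small $\varepsilon>0$,
$$\|S-s\,\mathrm{Id}\|<\varepsilon\ \text{ for some }s\in[-1,1]\quad\Longrightarrow\quad S\in\Omega.\tag{13}$$

*Proof of (2.1).* Let $\mathscr F$ denote either $\mathscr I(X,\mathbf H^{n+1})$ or $\mathscr E(X,\mathbf H^{n+1})$. It suffices to show that, for each $k\geq0$, any map of pairs
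$$(\mathbf D^k,\partial\mathbf D^k)\to(\mathscr F,\mathscr F_\Omega),\qquad a\mapsto f_a,$$
is homotopic through maps of pairs to a map into $\mathscr F_\Omega$.

Both spaces are defined by open conditions on the 2-jet or the $C^1$ class of a map. So a $C^\infty$-small perturbation of the family does not change its homotopy class as a map of pairs. We may thus assume that $f(a,p)=f_a(p)$ is smooth on $W=\mathbf D^k\times X$. It is then a leafwise immersion, where the leaves are the sets $\{a\}\times X$ and $E=\mathbf R^n$. For the same reason, we may assume that $f$ is the approximation $\bar f=(\bar x,\bar t)$ provided by (3.2).

Choose $\varepsilon<\min\bar t$ so that (13) holds. In the case of embeddings, take $\varepsilon$ so small that every map within $C^1$ distance $\varepsilon$ of some $\bar f_a$ is an embedding. Let $F^c$ be given by (3.2), for
$$0\le c\le c_1=\max\bar t+\varepsilon.$$
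Each $F^c_a$ is the composition of $f^c_a$ with a diffeomorphism $\mathbf R^n\times\mathbf R\to\mathbf H^{n+1}$. Hence $F^c_a\in\mathscr F$. We check the three remaining requirements.

*The homotopy starts at $\bar f$.* We have $\bar t>\varepsilon>\delta$ everywhere. By (ii), $f^0=\bar f$, and since $\phi(t)=t$ for $t\geq\delta$, also $F^0=\bar f$.

*It ends in $\mathscr F_\Omega$.* By (i), $t^{c_1}-c_1\le0$ everywhere. By (iii) and (13), $F^{c_1}_a\in\mathscr F_\Omega$ for every $a$.

*The boundary stays in $\mathscr F_\Omega$.* Let $a\in\partial\mathbf D^k$ and $0\le c\le c_1$. At points where $t^c-c\le\delta$, we have $S\in\Omega$ by (iii) and (13). Near any other point, (ii) shows that $F^c_a$ coincides with the translate of $\bar f_a$ by $(0,-c)$. There $S\in\Omega$ by (1.6).

Thus $c\mapsto F^c$ is the required homotopy. ∎

*Proof of (2.2).* Theorem (2.1) shows that the first condition implies the second. The second implies the third, because $\mathbf S^1\times\mathbf S^{n-1}$ embeds in $\mathbf H^{n+1}$. The third implies the first by (1.4).

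Since $\mathbf H^{n+1}$ is contractible, the space of formal immersions is homotopy equivalent to the space of oriented trivializations of $TX\oplus\mathbf R$. The last assertion now follows from (1.2) and (2.1). ∎

*Proof of (2.3).* Let $\tau$ be the standard leafwise immersion of $B\times\mathbf T$ given by (4.1). It depends only on $n$.

(a) Apply (3.2) to $\tau$, with $\varepsilon$ satisfying (13). Take $\bar f$ close enough to $\tau$, and $\varepsilon$ small enough, that all the $f^c$ are standard. For $c$ large, (iii) holds at every point. Hence the shape operators of $F^c$ in the hyperbolic spaces $b\times(0,\infty)$ lie in $\Omega$.

Let $o=(0,1)\in b\times(0,\infty)$. Its hyperbolic tangent space is the Euclidean space $b\times\mathbf R$. Put
$$\sigma=\exp_o^{-1}\circ F^c.$$
The shape operators of $\sigma$ with respect to $\mathfrak g_{-1}$ lie in $\Omega$.

To see that $\sigma$ is standard, write $\sigma=\Theta_b\circ f^c$, where
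$$\Theta_b(x,t)=\exp_o^{-1}\big(x,\phi(t-c)\big).$$
The map $\Theta_b$ is a diffeomorphism of $b\times\mathbf R$ which depends smoothly on $b$, and its derivative at $(0,1+c)$ is the identity. Move the point at which $d\Theta_b$ is evaluated along the segment from $f^c(w)$ to $(0,1+c)$. This deforms $d\sigma$ to $df^c$ through injective maps, so $\sigma$ is standard. The conclusion follows from (4.2).

(b) The Euclidean shape operators of $\sigma=R\,\tau$ tend uniformly to $0$ as $R\to\infty$. For large $R$ they lie in $\Omega$, and (4.2) applies.

(c) Let $\sigma$ be a positive multiple of $\tau$ with $|\sigma|<\pi$. By compactness of $B\times\mathbf T$, its radii of curvature with respect to $\mathfrak g_1$ lie in $(\rho_*,\pi-\rho_*)$ for some $\rho_*\in(0,\frac\pi2)$ depending only on $n$. Define
$$\rho(n)=\pi-2\rho_*.$$
By (4.2), the given family is homotopic to one whose radii of curvature lie in $(\rho_*,\pi-\rho_*)$.

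Suppose that $\rho_1-\rho_2>\rho(n)$, and put $\theta=\frac12(\pi-\rho_1-\rho_2)$. Subtracting $\theta$ takes the interval $(\rho_*,\pi-\rho_*)$ into $(\rho_2,\rho_1)$. For $0\le s\le1$, subtracting $s\theta$ keeps it inside $(0,\pi)$. By (1.5), the translations by $s\theta$ deform the family, through immersions, into $\mathscr I_\Omega(X,Y)$. ∎
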